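# Addition and the Frobenius map in rational function fields: decidability without model completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chompitaki, Kamarianakis and Pheidas asked whether $\mathbb F_p(z)$ and $\overline{\mathbb F}_p(z)$, with addition, Frobenius, multiplication by $z$ and a predicate for the constants, have decidable or model complete theories. We prove that both theories are decidable and that neither is model complete. More generally, one algorithm translates sentences about $F(z)$ into sentences about $F$, for all algebraic extensions $F$ of $\mathbb F_p$ at once. We deduce decidability for all global function fields. We also extend the theorem of Chompitaki, Kamarianakis and Pheidas on $F[z,1/d]$ to all perfect fields $F$.

## 1. Introduction

Let $F$ be a perfect field of characteristic $p$, and let $R$ be a ring with $F[z]\subseteq R\subseteq F(z)$. We use the languages of [CKP1]:

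- $\mathcal L_p=\{+,\ x\mapsto x^p,\ 0,\ 1\}$.
- $\mathcal L_p(z)$ adds the map $x\mapsto zx$ and a predicate for $F$.
- $\mathcal L_p(z)^e$ adds, for each $\mathcal L_p$-formula $\sigma$, a predicate $P_\sigma$ for the relation that $\sigma$ defines on $F$.

For nonzero $d\in\mathbb F_p[z]$, let $F[z]_{(d)}$ be the ring of rational functions with denominator prime to $d$. Thus $F[z]_{(1)}=F(z)$.

### Previous results

Pheidas and Zahidi [PZ] developed an elimination theory for $F[z]$, with $F$ perfect. Chompitaki, Kamarianakis and Pheidas [CKP1] treated $F[z,1/d]$, assuming that $F$ is algebraic over $\mathbb F_p$ and that the prime factors of $d$ stay irreducible over $F$. Their main theorem says that this ring is effectively model complete in $\mathcal L_p(z)^e$, and that sentences about it translate effectively into $\mathcal L_p$-sentences about $F$.

They state as open "the problem of whether the $\mathcal L_p(z)^e$-theory of the field $\mathbb F_p(z)$ or $\tilde{\mathbb F}_p(z)$ is model-complete, or even decidable". In [CKP2] they show that the methods used for polynomials do not suffice for $F(z)$.

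There are two neighbouring lines of work. For $\mathbb F_p((z))$ as a module over a ring of additive polynomials, with a predicate for the valuation ring, Rohwer [Ro] proved model completeness and Onay [On] proved decidability. Fehm and Touchard [FT] proved decidability results for global fields with scalar multiplications and absolute values, in languages without Frobenius. I know of no earlier solution to either half of the problem in [CKP1].

### New results

**Theorem A.** There is an algorithm which, given $p$, a nonzero $d\in\mathbb F_p[z]$ and an $\mathcal L_p(z)^e$-sentence $\Theta$, produces an $\mathcal L_p$-sentence $\Theta^*$ such that, for every algebraic extension $F$ of $\mathbb F_p$,
$$F[z]_{(d)}\models\Theta\iff F\models\Theta^* .$$
In particular, for such $F$, the $\mathcal L_p(z)^e$-theory of $F(z)$ is decidable if and only if the $\mathcal L_p$-theory of $F$ is. The theories of $\mathbb F_{p^n}(z)$ and $\overline{\mathbb F}_p(z)$ are decidable.

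**Theorem B.** Let $F$ be any perfect field of characteristic $p$, and let $R=F[z]_{(d)}$, for example $R=F(z)$. Put
$$Z=\Big\{x\in R:\ \exists y_0,\dots,y_{p-2}\in R\quad x=z^{p-1}x^p+\sum_{j=0}^{p-2}z^jy_j^p\Big\}.$$
Then $Z+zZ$ is not universally definable in $R$, even if $\mathcal L_p(z)$ is expanded by all elements of $R$ as constants and by arbitrary relations on $F$. In particular, the $\mathcal L_p(z)^e$-theory of $F(z)$ is never model complete.

These two theorems settle the problem. The next one removes both hypotheses from the main theorem of [CKP1].

**Theorem C.** For every perfect $F$ and every nonzero $d\in\mathbb F_p[z]$, the $\mathcal L_p(z)^e$-theory of $F[z,1/d]$ is effectively model complete, and its sentences translate effectively into $\mathcal L_p$-sentences about $F$. Both algorithms are independent of $F$.

**Corollary D.** Let $K$ be a function field in one variable over a finite field. Equip $K$ with $+$, $1$, $x\mapsto x^p$, all maps $x\mapsto cx$ for $c\in K$, and predicates for all its valuation rings and all its rings of $S$-integers ($S$ finite and nonempty). This structure has a decidable theory.

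Unlike Theorem C, Theorem A does not extend to all perfect fields.

**Proposition E.** There are perfect fields $F,F'$ that are isomorphic as $\mathcal L_p$-structures, but such that $F(z)$ and $F'(z)$ are not elementarily equivalent in $\mathcal L_p(z)$.

### Method

The proofs in [PZ, CKP1] bound the heights of solutions of normalized additive equations. Over $F(z)$ this is impossible, since $Z$ contains all logarithmic derivatives. However, the *orders* of the poles remain bounded, although their number does not.

This reduces the theory to a direct sum of residue fields, linked to $F$ by a trace map (Sections 3 and 4). We analyse that structure using trace duality and Chebotarev's theorem (Section 6). Theorem B comes from a density property of equations in the Cartier operator (Section 7).

The normal form in Section 3 and the completion argument in Section 5 follow ideas of [DK, PZ, CKP1]; we prove the versions we need. Baur–Monk elimination was used in the local setting in [On].

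## 2. Conventions and standard tools

Write $A=\mathbb F_p[z]$, $k_0=\mathbb F_p(z)$, $\Omega=\overline{k_0}$, $\tau(x)=x^p$ and $\wp(x)=x^p-x$. For nonzero $d\in A$, put
$$U_d=\{\alpha\in\overline F:d(\alpha)\ne0\}.$$
Additive polynomials have coefficients in $A$ unless stated otherwise.

A *pp formula* is an existentially quantified conjunction of atomic formulas, **not involving the constant $1$ or the $P_\sigma$**. It defines a subgroup. For pp formulas $\varphi,\psi$, let $[\varphi:\psi]\in\mathbb N\cup\{\infty\}$ denote the index of $\varphi\wedge\psi$ in $\varphi$.

We use effective quantifier elimination for algebraically closed fields, standard algorithms for function fields [FJ, He], and the following results.

**(T1) Baur–Monk** [Ho, Appendix A.1]. In the class of abelian groups with named endomorphisms and subgroups, each formula is equivalent to a Boolean combination of pp formulas and sentences $[\varphi:\psi]\ge n$, where $\varphi,\psi$ are pp in one variable. Such a combination can be found by searching through proofs.

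**(T2) Neumann** [Ne]. A group is not a finite union of cosets of subgroups of infinite index.

**(T3) Ax–Kiefe** [Ax, Ki]. Each ring formula $\chi(x)$ is equivalent, in all sufficiently large finite fields, to a Boolean combination of formulas $\exists y\ g(x,y)=0$, with $g\in\mathbb Z[x,y]$ and $y$ a single variable. Since the theory of finite fields is decidable, the combination and the size bound can be computed.

**(T4) Chebotarev** [FJ, Ch. 6]. In a finite Galois extension of global function fields, each conjugacy class is the Frobenius class of infinitely many places.

**(T5) Diagonal form** [Ja, Ch. 3]. If $k$ is perfect, the twisted polynomial ring $k[\tau]$ is left and right Euclidean. Every matrix over it can be diagonalized by elementary row and column operations, using the Euclidean algorithm.

The $P_\sigma$ are definable in $\mathcal L_p(z)$, and $1$ can be treated as a value of a free variable. So (T1) has the following consequence.

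> **(∗)** To translate all $\mathcal L_p(z)^e$-sentences, it suffices to translate the sentences $\varphi(1)$ and $[\varphi:\psi]\ge n$, for pp formulas $\varphi,\psi$ in one variable.

**Uniformity.** In Sections 3–6, every polynomial, formula and bound that we construct is computable from the given polynomials, formulas and bounds. It does not depend on $F$. In Lemmas 1–4 and Proposition 5 it does not depend on $R$ either.

## 3. Additive polynomials and pole orders

Let $F$ be perfect and $F[z]\subseteq R\subseteq F(z)$. The ring $R$ is a localization of $F[z]$. It therefore consists of all functions whose finite poles lie in some Galois-stable set $X\subseteq\overline F$.

For $\alpha\in\overline F\cup\{\infty\}$, put $h_\alpha(x)=\max(0,-\operatorname{ord}_\alpha x)$. For a tuple, take the maximum over its entries. Define
$$R_N=\{x\in R:\ h_\alpha(x)\le N\text{ for all }\alpha\in\overline F\cup\{\infty\}\}.$$
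Thus $R_0=F$, and $A\cap R_N$ is finite. An additive polynomial maps $R_N^n$ into $R_{N'}$ for a computable $N'$.

If $Q$ is a power of $p$, each $x\in F(z)$ has a unique expansion
$$x=\sum_{j=0}^{Q-1}z^jx_j^Q\quad(x_j\in F(z)),\qquad\text{and}\qquad h_\alpha(x_j)\le\lceil h_\alpha(x)/Q\rceil. \tag{1}$$
To check the bound, note that writing $a/b=ab^{Q-1}/b^Q$ shows that the $x_j$ have no new finite poles. Applying this over $\overline F$ to $(z-\alpha)^{Qn}x$ gives the bound at finite $\alpha$. At infinity, the nonzero summands have distinct degrees modulo $Q$.

In particular, $x\in R$ implies $x_j\in R$. By uniqueness, a system $e_0=\dots=e_{k-1}=0$ can be *merged* into the single equation $\sum z^je_j^Q=0$, for any $Q\ge k$.

Call an additive polynomial *normalized* if it has the form
$$f(w)=\sum_{i=1}^m b_iw_i^q+(\text{terms of degree at most }q/p),$$
where $q\ge p$ is a power of $p$ and the $b_i$ are linearly independent over the subfield $\mathbb F_p(z^q)$. We allow $m=0$. Necessarily $m\le q$, and we call $f$ *basic* if $m=q$. A normalized polynomial can be completed to a basic one by adding terms $z^jy^q$ in new variables $y$.

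**Lemma 1.** For every additive polynomial $f$ in $n$ variables there are a tuple $\xi(y,w)$ of $n$ additive polynomials in $r+m$ variables, a normalized polynomial $\tilde f(w)$, and a bound $N$, such that
$$f(\xi(y,w))=\tilde f(w),\qquad \xi(k_0^{r+m})=k_0^n,\qquad R^n=\xi(R^{r+m})+R_N^n .$$

*Proof.* Substitutions having the last two properties, for some $N$, are closed under composition.

For each variable $x_i$ occurring in $f$, let $b_ix_i^{p^{s_i}}$ be its highest term. Suppose the leading form $\sum b_ix_i^{p^{s_i}}$ has a nontrivial zero $(c_i)$ over $k_0$. Multiplying $c_i$ by $a^{p^{s-s_i}}$, where $s=\max s_i$ and $a$ is a common denominator, we may assume that all $c_i\in A$. Choose $j$ with $s_j$ maximal subject to $c_j\ne0$, and substitute
$$x_j\mapsto c_jx_j,\qquad x_i\mapsto x_i+c_ix_j^{p^{s_j-s_i}}\quad(i\ne j,\ c_i\ne0).$$
This lowers the degree in $x_j$ and leaves the other degrees unchanged. It is bijective over $k_0$. It has the third property because $F[z]\to R/c_jR$ is surjective, so that $R=c_jR+R_{\deg c_j}$.

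After finitely many steps, the leading form has no nontrivial zero in the variables that still occur. Choose $s\ge1$ with $s\ge s_i$ for all $i$, and substitute
$$x_i=\sum_{j<p^{s-s_i}}z^jw_{ij}^{p^{s-s_i}}$$
for these variables. By (1), this is bijective over $R$ and over $k_0$. The new leading form is homogeneous of degree $q=p^s$ and has no nontrivial zero over $k_0$. So the result is normalized. The variables that do not occur form the tuple $y$. ∎

**Lemma 2.** For a normalized $f$ in $m$ variables there is a constant $c$ such that:

(a) $h_\alpha(w)\le h_\alpha(f(w))+2c$ for all $w\in F(z)^m$ and all $\alpha$;

(b) if $f$ is basic, then $R=f(R^q)+R_{3c}$.

*Proof.* Write $f=f_1+f_2$ with $f_1=\sum b_iw_i^q$, and expand $b_i=\sum_j z^jb_{ji}^q$. The components of $f_1(w)$ in (1) are $\sum_i b_{ji}w_i$. By independence, the matrix $(b_{ji})$ has a left inverse over $k_0$. Hence there is a computable $c$ such that, for every $\alpha$ and with $h=h_\alpha$,
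$$qh(w)\le h(f_1(w))+c,\qquad h(f_1(w))\le qh(w)+c,\qquad h(f_2(w))\le \tfrac qp h(w)+c .$$
It follows that either $qh(w)\le h(f(w))+c$ or $(q-q/p)h(w)\le2c$. This proves (a).

If $f$ is basic, then $f_1:F(z)^q\to F(z)$ is bijective. Suppose $u\in R$ and $n=h_\alpha(u)>3c$. Put $w=f_1^{-1}(u)$. If $\alpha=\infty$, let $w'$ be the polynomial part of $w$. Otherwise let $w'$ be the sum of the principal parts of $w$ at the conjugates of $\alpha$.

Since $\alpha$ is a pole of $u$, we have $w'\in R^q$. From $u-f(w')=f_1(w-w')-f_2(w')$ we get
$$h_\alpha(u-f(w'))\le (n+c)/p+c<n .$$
Moreover, $f(w')$ has no finite poles except at conjugates of $\alpha$. So we can reduce the finite poles of $u$ one orbit at a time, and then the pole at infinity. This proves (b). ∎

**Lemma 3.** Let $e$ be a tuple of $k$ additive polynomials in $n$ variables. There is a tuple $\kappa$ of $n$ additive polynomials, in $r$ variables, such that $e\circ\kappa=0$ and, for every $N$, there is $N'$ with
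$$\{x\in R^n:\ e(x)\in R_N^k\}\subseteq\kappa(R^r)+R_{N'}^n .$$

*Proof.* Merge $e$ into one polynomial, apply Lemma 1, and put $\kappa(y)=\xi(y,0)$. Write $x=\xi(y,w)+x'$, where $x'$ has bounded pole orders. If $e(x)$ has bounded pole orders, so does $\tilde e(w)=e(x)-e(x')$. By Lemma 2(a), so do $w$ and $x-\kappa(y)=\xi(0,w)+x'$. ∎

Call $f$ *large* if the polynomial $\tilde f$ produced in Lemma 1 is basic, and *small* otherwise.

**Lemma 4.** (a) If $f$ is large, then $R=f(R^n)+R_N$ for some $N$.

(b) If $f$ is small, then for every $N$ the group $A\cap(f(R^n)+R_N)$ has infinite index in $A$.

*Proof.* Part (a) follows from Lemma 2(b).

For (b), Lemma 1 gives $f(R^n)+R_N\subseteq\tilde f(R^m)+R_{N'}$ for some $N'$. Choose $j$ so that $\tilde f(w)+z^jy^q$ is normalized. By Lemma 2(a), the $y\in A$ with $z^jy^q\in\tilde f(R^m)+R_{N'}$ have bounded degree. So $y\mapsto z^jy^q$ induces a homomorphism with finite kernel from $A$ to the quotient in question. ∎

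## 4. The residue structure

Let $\Gamma_X$ be the group of finitely supported functions $\gamma:X\to\overline F$ that commute with $\operatorname{Gal}(\overline F/F)$. It is the direct sum of the fields $F(\alpha)$, with one $\alpha$ from each Galois orbit in $X$.

Let $\mathcal G_X$ be the two-sorted structure $(\Gamma_X,F)$, with $+,0,\tau$ on both sorts and with the maps
$$\theta:\Gamma_X\to\Gamma_X,\quad(\theta\gamma)(\alpha)=\alpha\gamma(\alpha),\qquad\qquad \Sigma:\Gamma_X\to F,\quad\Sigma\gamma=\sum_{\alpha\in X}\gamma(\alpha).$$
On the summand $F(\alpha)$, the map $\Sigma$ is the trace to $F$.

Put $\langle\gamma\rangle_j=\sum_\alpha\gamma(\alpha)(z-\alpha)^{-j}$. Partial fractions give coordinates $R_N\cong F^{N+1}\times\Gamma_X^N$, by writing
$$x=\sum_{j=0}^Nc_jz^j+\sum_{j=1}^N\langle\gamma_j\rangle_j .$$
We have
$$\langle\gamma\rangle_j^p=\langle\tau\gamma\rangle_{pj},\qquad z\langle\gamma\rangle_j=\langle\theta\gamma\rangle_j+\langle\gamma\rangle_{j-1},\qquad\langle\gamma\rangle_0=\Sigma\gamma .$$
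So every additive polynomial $R_N^n\to R_{N'}$ is given in coordinates by terms of $\mathcal G_X$. Membership in $F$ means that all coordinates but $c_0$ vanish.

**Proposition 5.** (a) For a pp formula $\varphi$ in $n$ variables and a bound $N$, the coordinates of the elements of $\varphi(R)\cap R_N^n$ form a set defined by a pp formula of $\mathcal G_X$.

(b) Given pp formulas $\varphi,\psi$ in one variable, one can either conclude that $[\varphi:\psi]=\infty$ in every $R$, or compute pp formulas $\varphi',\psi'$ such that $[\varphi:\psi]$ in $R$ always equals $[\varphi':\psi']$ in $\mathcal G_X$.

*Proof.* Write $\varphi(x)$ as $\exists y\,(e_1(x,y)=0\wedge e_2(x,y)\in F^k)$, and put $e=(e_1,e_2)$.

(a) Suppose $x\in R_N^n$ satisfies $\varphi$ with witness $y$. Then $e(0,y)=e(x,y)-e(x,0)$ has bounded pole orders. By Lemma 3, subtracting from $y$ a suitable zero of $e(0,\cdot)$ gives a witness with entries in $R_{N'}$, for a computable $N'$. Now write the formula in coordinates.

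(b) Apply Lemma 3 to $e$ in all its variables, and let $f$ be the $x$-component of $\kappa$. Then $f(R^r)\subseteq\varphi(R)$, and for some $N$
$$\varphi(R)=f(R^r)+(\varphi(R)\cap R_N). \tag{2}$$
By Lemma 4, we can therefore assign each one-variable pp formula effectively to one of two classes. Either it defines a subgroup of infinite index in every $R$, or its sum with $R_{N'}$ is always $R$, for a computed $N'$.

Write $f(y)=\sum_i f_i(y_i)$, and apply this alternative to each formula $\psi(f_i(y_i))$. If one of them has infinite index, then $[\varphi:\psi]=\infty$. Otherwise, for some $N''\ge N$ and all $i$,
$$f_i(R)\subseteq(\varphi\wedge\psi)(R)+(\varphi(R)\cap R_{N''}).$$
By (2), $[\varphi:\psi]$ is then the index of $(\varphi\wedge\psi)(R)\cap R_{N''}$ in $\varphi(R)\cap R_{N''}$. Apply (a). ∎

**Remark 6.** Let $X$ be the zero set of a squarefree $d\in A$. Evaluation identifies $F[z]/(d)\cong F^{\deg d}$ with $\Gamma_X$. Under this identification, $\tau$, $\theta$ and $\Sigma$ are given by terms of $(F,+,\tau)$ that do not depend on $F$. For $\Sigma$, this holds because the power sums of the roots of $d$ lie in $\mathbb F_p$. So pp formulas of $\mathcal G_X$ become pp formulas of $(F,+,\tau)$.

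## 5. Proof of Theorem C

Let $R=F[z,1/d]$, where we may take $d$ squarefree. Proposition 5(a) with $N=0$, together with Remark 6, gives:

> **(∗∗)** For every pp formula $\varphi$, the set $\varphi(F[z,1/d])\cap F^n$ is defined by a computable pp formula of $(F,+,\tau)$, independent of $F$.

This translates the sentences $\varphi(1)$. Proposition 5(b) and Remark 6 translate the sentences $[\varphi:\psi]\ge n$. By (∗), all sentences can be translated.

For model completeness, by (T1) it remains to find a universal formula equivalent to a given pp formula.

First, if $J\subseteq R$ is pp-definable, then $J\cap R_N$ is both existentially and universally definable. Indeed, $d^NR_N$ is the set of polynomials of degree at most $D=N(1+\deg d)$. Choose a power $Q>D$ of $p$, and expand $d^Nu=\sum_{j<Q}z^ju_j^Q$. Then $u\in R_N$ if and only if all $u_j\in F$ and $u_j=0$ for $j>D$. By (∗∗), the condition $u\in J\cap R_N$ therefore has the form $P_\sigma(u_0,\dots,u_{Q-1})$. The $u_j$ exist and are unique, so they can be quantified either way.

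After merging equations, any pp formula takes the form $a(x)\in J$, where $J=g(R^n)+g'(F^k)$ and $a,g,g'$ are additive polynomials. Complete $\tilde g(w)$ to a basic polynomial $\tilde g(w)+\hat g(y)$. By Lemmas 1 and 2(b), there is $N$ with
$$\tilde g(R^m)\subseteq J\subseteq\tilde g(R^m)+R_N,\qquad R=\tilde g(R^m)+\hat g(R^{q-m})+R_N .$$
Suppose $u=\tilde g(w)+\hat g(y)+b$ lies in $J$, where $b\in R_N$. Then $\tilde g(w')+\hat g(y)\in R_N$ for some $w'$. Lemma 2(a) bounds the pole orders of $y$, so $u-\tilde g(w)\in J\cap R_{N'}$ for a computable $N'$. Hence $u\in J$ is equivalent to
$$\forall w,y,b\ \Big[\big(b\in R_N\wedge u=\tilde g(w)+\hat g(y)+b\big)\to u-\tilde g(w)\in J\cap R_{N'}\Big].$$
By the previous paragraph, this is equivalent to a universal formula. ∎

## 6. Proof of Theorem A

In this section $F\subseteq\overline{\mathbb F}_p$.

A *local formula* is a pp formula in $+,0,\tau,\theta$. For a local formula $\lambda$, a field $k$ and $\alpha\in k$, let $\lambda(k,\alpha)$ be its solution set in $k$ when $\theta$ is multiplication by $\alpha$. Since pp formulas commute with direct sums, $\lambda(\Gamma_X)$ is the direct sum of the groups $\lambda(F(\alpha),\alpha)$.

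### 6.1 Traces of local solutions

**Lemma 7.** Given a local formula $\lambda$ in $n$ variables, one can compute a nonzero $d\in A$ and a pp formula $\lambda^\Sigma$ of $(F,+,\tau)$ such that
$$\Sigma\big(\lambda(\Gamma_{U_{d'}})\big)=\lambda^\Sigma(F)\subseteq F^n$$
for every algebraic $F$ and every nonzero multiple $d'\in A$ of $d$.

*Proof.* The structure $\mathcal G_{U_{d'}}$ over $F$ is the directed union of the corresponding structures over the finite subfields of $F$. This is because each rational function $\langle\gamma\rangle_1$ is defined over a finite subfield. Since pp formulas commute with directed unions, we may assume that $F$ is finite.

*Step 1: diagonalization.* The formula $\lambda$ defines a projection of the kernel of a matrix over $\mathbb F_p[\theta][\tau]$. Diagonalize this matrix by (T5), over the perfect closure of $\mathbb F_p(\theta)$. Write each nonzero diagonal entry as $u\tau^jb$, where $u$ is a nonzero scalar and $b$ is a monic additive polynomial with nonzero linear coefficient.

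Choose $s=\theta^{1/p^e}$ and $d$ so that the ring $\Lambda=\mathbb F_p[s,1/d(s)]$ contains all the coefficients involved. These include the coefficients of the transformation matrices and their inverses, and the inverses of the scalars $u$ and of the linear coefficients.

We can then specialize $s\mapsto\alpha^{1/p^e}\in F(\alpha)$ for any $\alpha\in U_d$. This gives
$$\lambda(F(\alpha),\alpha)=\sum_i\ \{g_i(m):m\in F(\alpha),\ b_i(m)=0\}.$$
Here $g_i$ is an $n$-tuple of additive polynomials over $\Lambda$ in one variable. The polynomial $b_i$ is either zero, or monic with linear coefficient in $\Lambda^\times$.

A sum of pp-definable groups is pp-definable, so it suffices to treat one pair $(g,b)$. Let $T\subseteq F^n$ be the group generated by the elements $\operatorname{Tr}_{F(\alpha)/F}g(m)$, where $\alpha\in U_{d'}$, $m\in F(\alpha)$ and $b(m)=0$. We compute its annihilator $T^\perp$ for the perfect pairing $(c,x)\mapsto\operatorname{Tr}_{F/\mathbb F_p}(c\cdot x)$ on $F^n$.

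*Step 2: the case $b=0$.* Write $g(m)=\sum_{j=0}^lg_jm^{p^j}$. Then
$$\operatorname{Tr}_{F(\alpha)/\mathbb F_p}\big(c\cdot g(m)\big)=\operatorname{Tr}_{F(\alpha)/\mathbb F_p}\Big(m^{p^l}\sum_j(c\cdot g_j)^{p^{l-j}}\Big).$$
So $c\in T^\perp$ if and only if the inner sum vanishes at every specialization. There are infinitely many specializations, so this is equivalent to
$$\sum_j(c\cdot g_j)^{p^{l-j}}=0\quad\text{in }F[s,1/d]. \tag{3}$$

*Step 3: the case $b\ne0$.* The algebra $E=F[s,1/d][m]/(b(m))$ is finite étale over $F[s,1/d]$. It is thus a finite product of Dedekind domains whose fraction fields are global fields. We claim that $c\in T^\perp$ if and only if
$$c\cdot g(m)\in\wp(E). \tag{4}$$
If (4) holds, then $c\in T^\perp$, because the trace to $\mathbb F_p$ kills $\wp(F(\alpha))$.

Conversely, let $c\in T^\perp$. Consider a maximal ideal of $E$ not containing $d'(s)$. Let $k$ be its residue field, and let $\alpha,\bar m\in k$ be the images of $s^{p^e}$ and $m$. Then $\alpha\in U_{d'}$.

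The map $\operatorname{Tr}_{k/F(\alpha)}$ commutes with the specialized additive polynomials $b$ and $g$. So $m'=\operatorname{Tr}_{k/F(\alpha)}\bar m$ is a root of $b$ in $F(\alpha)$, and
$$\operatorname{Tr}_{k/\mathbb F_p}(c\cdot g(\bar m))=\operatorname{Tr}_{F(\alpha)/\mathbb F_p}(c\cdot g(m'))=0 .$$
By additive Hilbert 90, the equation $w^p-w=c\cdot g(m)$ is therefore solvable modulo almost every maximal ideal of $E$. By (T4), it is solvable in the fraction field of each factor of $E$. The solutions are integral, so they lie in $E$. This proves (4).

*Step 4: duality.* Conditions (3) and (4) do not involve $d'$. Expand (4) in the basis of $E$ formed by powers of $m$, and clear denominators. Both conditions then become pp conditions on $c$ in the ring $F[s,1/d]$, with $s$ in the role of $z$.

By (∗∗), we can compute matrices $M,M'$ over $\mathbb F_p[\tau]$, independent of $F$ and $d'$, such that
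$$T^\perp=\{c:\exists w\ \ Mc+M'w=0\},$$
with all variables ranging over $F$.

The adjoint of $\tau$ for the trace pairing is $\tau^{-1}$. Let $M^*$ denote the transpose of $M$ with $\tau$ replaced by $\tau^{-1}$. The annihilator of the kernel of $(M\ \,M')$ is the image of its adjoint. Hence
$$T=T^{\perp\perp}=\{x:\exists y\ \ x=M^*y\ \wedge\ M'^*y=0\}.$$
Applying a power of $\tau$ to these equations gives the required pp formula. ∎

### 6.2 Inclusions at almost all places

**Lemma 8.** Let $\chi$ be a ring formula, and suppose that $\Omega\models\chi(z,m)$ for a tuple $m$. Then for infinitely many $\alpha\in\overline{\mathbb F}_p$ there is a tuple $m_\alpha$ in $\mathbb F_p(\alpha)$ with $\overline{\mathbb F}_p\models\chi(\alpha,m_\alpha)$.

*Proof.* By quantifier elimination, we may assume that $\chi$ is quantifier-free. Then reduction at almost every place of $k_0(m)$ preserves $\chi$. Infinitely many of these places have residue degree one over $k_0$. To see this, apply (T4) to the normal closure of the maximal separable subextension, and note that a purely inseparable extension does not enlarge finite residue fields. ∎

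**Lemma 9.** Let $\lambda,\mu$ be local formulas in the same variables. Call $(k,\alpha)$ *bad* if $\lambda(k,\alpha)\not\subseteq\mu(k,\alpha)$. One can compute a nonzero $d\in A$ and an $\mathcal L_p$-sentence $\sigma$ such that, for every algebraic $F$:

- if $F\models\sigma$, then $(F(\alpha),\alpha)$ is bad for no $\alpha\in U_d$;
- if $F\models\neg\sigma$, then $(F(\alpha),\alpha)$ is bad for infinitely many $\alpha$.

*Proof.* We use two observations about fields $k\subseteq k'\subseteq\overline{\mathbb F}_p$ containing $\alpha$.

(a) If $(k,\alpha)$ is bad and all finite subextensions of $k'/k$ have degree prime to $p$, then $(k',\alpha)$ is bad. Indeed, the normalized traces give a $k$-linear retraction $k'\to k$ commuting with $\tau$, and it maps $\mu(k',\alpha)$ into $\mu(k,\alpha)$.

(b) If $(k,\alpha)$ is bad, choose a tuple in $\lambda(k,\alpha)\setminus\mu(k,\alpha)$ and witnesses for $\lambda$. Then $(k_1,\alpha)$ is bad for every subfield $k_1\subseteq k$ containing these finitely many elements and $\alpha$.

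The condition $\wp(F)=F$ is an $\mathcal L_p$-sentence, so we may treat two cases separately.

*Case 1: $\wp(F)=F$.* Then $F$ has no extension of degree $p$. As $F$ is algebraic over $\mathbb F_p$, all its finite extensions have degree prime to $p$. Decide whether $(\Omega,z)$ is bad.

If it is not, quantifier elimination gives $d$ such that $(\overline{\mathbb F}_p,\alpha)$ is bad for no $\alpha\in U_d$. By (a), the same holds for $(F(\alpha),\alpha)$.

If it is, apply Lemma 8 to a tuple in $\lambda(\Omega,z)\setminus\mu(\Omega,z)$ together with its witnesses for $\lambda$. We obtain infinitely many $\alpha$ with $\lambda(\mathbb F_p(\alpha),\alpha)\not\subseteq\mu(\overline{\mathbb F}_p,\alpha)$. For these $\alpha$, the pair $(F(\alpha),\alpha)$ is bad.

*Case 2: $\wp(F)\ne F$.* Then $F$ has a largest finite subfield $F_1$ of $p$-power degree over $\mathbb F_p$. All finite subextensions of $F/F_1$ have degree prime to $p$.

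Apply (T3) to the ring formula expressing badness. Factor the resulting nonzero polynomials $g(z,y)$ into monic irreducible polynomials in $y$ over $k_0$. An inseparable factor has the form $g_1(z,y^{p^j})$ with $g_1$ separable; replace it by $g_1(z,y)$. This does not affect the existence of roots in finite fields. Let $L/k_0$ be the splitting field of the separable factors so obtained.

Choose $d$ to vanish on the small fields excluded in (T3). Also require that the factors have coefficients in $A[1/d]$, and that their discriminants and the discarded scalars be units of $A[1/d]$.

For a finite field $k$ and $\alpha\in k\cap U_d$, the automorphism $x\mapsto x^{|k|}$ determines a Frobenius class $\operatorname{Fr}(k,\alpha)\subseteq\operatorname{Gal}(L/k_0)$ at $z=\alpha$. A specialized factor has a root in $k$ exactly when the elements of this class fix a root of the factor. We can therefore compute a conjugation-stable set $\mathcal C\subseteq\operatorname{Gal}(L/k_0)$ such that
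$$(k,\alpha)\text{ is bad}\iff\operatorname{Fr}(k,\alpha)\subseteq\mathcal C .$$

Suppose $(F(\alpha),\alpha)$ is bad for some $\alpha\in U_d$. By (b), $(k,\alpha)$ is bad for some finite $k\supseteq F_1$. Hence:
$$\text{some element of }\mathcal C\text{ fixes }L\cap F_1\text{ pointwise}. \tag{5}$$

Conversely, an element as in (5) extends to an element of $\operatorname{Gal}(LF_1/F_1(z))$. By (T4), there are infinitely many $\alpha$ for which $(F_1(\alpha),\alpha)$ is bad. By (a), $(F(\alpha),\alpha)$ is bad for these $\alpha$.

Finally, the truth of (5) depends only on which subfields $\mathbb F_{p^j}$ of the finite constant field of $L$ lie in $F$. The inclusion $\mathbb F_{p^j}\subseteq F$ says that $x^{p^j}=x$ has $p^j$ solutions in $F$. So the negation of (5) is expressed by a computable $\mathcal L_p$-sentence. ∎

### 6.3 Computing the indices

**Proposition 10.** Let $X=U_{d_0}$, with $d_0\in A$ nonzero. The following hold effectively and uniformly for algebraic $F$.

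(a) A pp formula of $\mathcal G_X$ whose free variables all have sort $F$ is equivalent to a pp formula of $(F,+,\tau)$.

(b) For pp formulas $\varphi,\psi$ of $\mathcal G_X$, the statement $[\varphi:\psi]\ge n$ is equivalent to an $\mathcal L_p$-sentence about $F$.

*Proof.* Use Greek letters for tuples of sort $\Gamma_X$ and Latin letters for tuples of sort $F$. The only map between the sorts is $\Sigma$. Naming each of its arguments by a new variable, we can write
$$\varphi(\gamma,c):\ \exists\delta\,[\lambda(\gamma,\delta)\wedge\rho(c,\Sigma\delta)],\qquad \psi(\gamma,c):\ \exists\varepsilon\,[\mu(\gamma,\varepsilon)\wedge\pi(c,\Sigma\varepsilon)],$$
where $\lambda,\mu$ are local and $\rho,\pi$ are pp formulas of $(F,+,\tau)$.

For any nonzero multiple $d$ of $d_0$ we have $\Gamma_X=\Gamma_{U_d}\oplus\Gamma_{X\setminus U_d}$. By Remark 6, the second summand can be coded by variables of sort $F$. So we may replace $X$ by $U_d$. This lengthens $c$ and changes $\rho$ and $\pi$, **but it does not change $\lambda$ or $\mu$**.

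(a) Here $\gamma$ is empty, so $c$ is not lengthened. Pass to a $d$ that is suitable for $\lambda$ in Lemma 7. The formula becomes $\exists v\,[\lambda^\Sigma(v)\wedge\rho(c,v)]$.

(b) Put $\lambda_0(\gamma)=\exists\delta\,\lambda$ and $\mu_0(\gamma)=\exists\varepsilon\,\mu$. Pass to a $d$ that is suitable both for $\lambda$ in Lemma 7 and for $\lambda_0,\mu_0$ in Lemma 9. Let $\sigma$ be the sentence given by Lemma 9.

*Suppose $F\models\neg\sigma$.* We show that the index is infinite. Given $l$, choose pairwise nonconjugate $\alpha_1,\dots,\alpha_l\in U_d$ with $(F(\alpha_i),\alpha_i)$ bad. Choose solutions $(\gamma_i,\delta_i)$ of $\lambda$, supported on the orbit of $\alpha_i$, with
$$\gamma_i(\alpha_i)\notin\mu_0(F(\alpha_i),\alpha_i).$$
Let $d'\in A$ be a nonzero multiple of $d$ that vanishes at all the $\alpha_i$. By Lemma 7, there are solutions $(\gamma_i',\delta_i')$ of $\lambda$, supported on $U_{d'}$, with $\Sigma\delta_i'=\Sigma\delta_i$.

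Each tuple $(\gamma_i-\gamma_i',0)$ satisfies $\varphi$, with witness $\delta_i-\delta_i'$. Evaluating at the $\alpha_i$ shows that these $l$ tuples are pairwise incongruent modulo $\psi$.

*Suppose $F\models\sigma$.* Then $\lambda_0(\Gamma_{U_d})\subseteq\mu_0(\Gamma_{U_d})$. So the group
$$V=\{(\gamma,c,\varepsilon):\ \varphi(\gamma,c)\wedge\mu(\gamma,\varepsilon)\}$$
projects onto the solution group of $\varphi$. Put
$$V'=\{(c,\Sigma\varepsilon):(\gamma,c,\varepsilon)\in V\},\qquad W=\{(c,v):\exists\varepsilon'\,[\mu(0,\varepsilon')\wedge\pi(c,v+\Sigma\varepsilon')]\}.$$
For $(\gamma,c,\varepsilon)\in V$, the solutions of $\mu(\gamma,\cdot)$ are the tuples $\varepsilon+\varepsilon'$ with $\mu(0,\varepsilon')$. Therefore $\psi(\gamma,c)$ holds if and only if $(c,\Sigma\varepsilon)\in W$. It follows that
$$[\varphi:\psi]=[V':V'\cap W].$$
By (a), the groups $V'$ and $W$ are defined by computable pp formulas of $(F,+,\tau)$.

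The required sentence is thus $\neg\sigma\ \vee\ [V':V'\cap W]\ge n$. ∎

For $R=F[z]_{(d)}$ we have $X=U_d$. Propositions 5(a) and 10(a) translate the sentences $\varphi(1)$. Propositions 5(b) and 10(b) translate the sentences $[\varphi:\psi]\ge n$. By (∗), this gives the algorithm of Theorem A.

The remaining assertions of the theorem follow because $F$ is named by a predicate, and because finite fields and $\overline{\mathbb F}_p$ have decidable theories. ∎

## 7. Proof of Theorem B

Let $F$ be perfect. Put $R=F[z]_{(d)}$, $O=\mathbb F_p[z]_{(d)}\subseteq R$ and $Y=Z+zZ$.

The *Cartier operator* $C$ sends $x$ to its component $x_{p-1}$ in (1), with $Q=p$. It satisfies $C(a^px)=aC(x)$. For $m,\alpha\in\overline F$ and $i\in\mathbb Z$, it follows that
$$C\big(m(z-\alpha)^i\big)=\begin{cases}m^{1/p}(z-\alpha)^{(i+1)/p-1}&\text{if }p\mid i+1,\\ 0&\text{otherwise.}\end{cases} \tag{6}$$
By definition, $Z=\{x\in R:Cx=x\}$. The bound in (1) gives $Z\subseteq R_1$, so $Y\subseteq R_2$.

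Let $B$ be the twisted polynomial ring of formal finite sums $\sum_jC^jc_j$, with $c_j\in k_0$ and the rule $cC=Cc^p$. We use two left $B$-modules:

- $k_0$, on which $C$ acts as the Cartier operator;
- $\Omega$, on which $C$ acts as $m\mapsto m^{1/p}$.

In both, the elements of $k_0$ act by multiplication. The next lemma is a density statement, similar in spirit to Rosengarten's unirationality results for wound groups [Rs]. We do not use those results.

**Lemma 11.** Let $H=\sum_{j=1}^sC^jM_j$, where the $M_j$ are $n\times n$ matrices over $k_0$. Suppose that a row $a\in B^{1\times n}$ takes only finitely many values on $\{x\in O^n:x=Hx\}$, for the Cartier action. Then $a\in B^{1\times n}(1-H)$.

*Proof.* *Step 1: $a$ vanishes on $V=\{m\in\Omega^n:m=Hm\}$.*

Replacing $d$ by a multiple only shrinks $O$. So we may assume that all coefficients of $H$ and $a$ lie in $A[1/d]$. For $b=\sum C^jc_j$ with such coefficients and $\alpha\in\overline{\mathbb F}_p$ with $d(\alpha)\ne0$, put $b^\alpha(m)=\sum(c_j(\alpha)m)^{1/p^j}$. Use the same notation for matrices.

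Form $U_d$ and $\Gamma_{U_d}$ over the constant field $\mathbb F_p$. For $\gamma\in\Gamma_{U_d}^n$, put $x_\gamma=\langle\gamma\rangle_1\in O^n$. By (1) and (6), the principal part of $bx_\gamma$ at $\alpha\in U_d$ is $b^\alpha(\gamma(\alpha))/(z-\alpha)$. At the finitely many other points, its pole orders are bounded independently of $\gamma$.

Let $G$ be the group of those $\gamma$ with $\gamma(\alpha)=H^\alpha\gamma(\alpha)$ for all $\alpha\in U_d$. For $\gamma\in G$, the tuple $(1-H)x_\gamma$ has no poles in $U_d$ and bounded poles elsewhere. So it ranges over a finite set, and it is zero on a subgroup of finite index in $G$.

By hypothesis, $ax_\gamma$ therefore takes only finitely many values on $G$. These values have finitely many poles altogether. So, for almost all $\alpha$, the map $a^\alpha$ vanishes on every solution of $m=H^\alpha m$ in $\mathbb F_p(\alpha)^n$. By Lemma 8, $a$ vanishes on $V$.

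*Step 2: simplifying $H$.*

It now suffices to show that the $B$-homomorphisms into $\Omega$ separate the elements of
$$D=B^{1\times n}/B^{1\times n}(1-H).$$
This assertion depends only on the module $D$, which has generators $x$ and relations $x=Hx$. So we may change the presentation.

Introduce new tuples of generators by $x^{(j)}=C(M_jx+x^{(j+1)})$ for $2\le j\le s$, where $x^{(s+1)}=0$. The original relation becomes $x=C(M_1x+x^{(2)})$. We may thus assume that $H=CM$, for a square matrix $M$ over $k_0$.

Write $(\cdot)^{(p)}$ for entrywise $p$-th powers. A change of generators $x=Tx'$, with $T\in\mathrm{GL}_n(k_0)$, replaces $M$ by $(T^{-1})^{(p)}MT$. If $M$ is singular, we can make the last column zero in this way. The last generator then occurs only on the left side of the last relation, and can be eliminated. So we may assume that $M$ is invertible, the case $n=0$ being trivial.

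*Step 3: the case of invertible $M$.*

Now $V=\{m\in\Omega^n:m^{(p)}=Mm\}$. These equations define an étale $k_0$-algebra of dimension $p^n$. So $V$ has $p^n$ elements, all with coordinates in $k_0^{\rm sep}$.

Elements of $V$ that are independent over $\mathbb F_p$ are independent over $\Omega$. Indeed, a shortest relation $\sum t_im_i=0$ with $t_1=1$ gives $\sum(t_i^p-t_i)m_i=0$, which forces all $t_i\in\mathbb F_p$. Hence $V$ spans $\Omega^n$.

Let $a=\sum_{j=0}^lC^jc_j$, with rows $c_j$ over $k_0$, vanish on $V$. We show by induction on $l$ that $a\in B^{1\times n}(1-CM)$. If $l=0$, then $a=0$ because $V$ spans.

Let $l\ge1$. For $m\in V$ we have $\sum_j(c_jm)^{p^{l-j}}=0$. So $c_lm=c_lM^{-1}m^{(p)}$ is a $p$-th power in $k_0^{\rm sep}$. Differentiating with respect to $z$ gives
$$(c_lM^{-1})'\,m^{(p)}=0\qquad(m\in V).$$
The vectors $m^{(p)}$ span $\Omega^n$, so $(c_lM^{-1})'=0$. Thus $c_l=e^{(p)}M$ for a row $e$ over $k_0$. The row $a+C^{l-1}e(1-CM)$ vanishes on $V$ and has degree less than $l$, so the induction hypothesis applies. ∎

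**Lemma 12.** Let $f$ be a large additive polynomial in $r$ variables. Then every nonzero additive polynomial $a$ in $r$ variables takes infinitely many values on the group
$$G_f=\{y\in O^r:f(y)\in Y\}.$$

*Proof.* Take $\xi$ from Lemma 1. It is surjective over $k_0$, so $a\circ\xi\ne0$. If $a(\xi(y,0))$ is a nonzero polynomial, we are done, because $\xi(y,0)\in G_f$ for all $y$ over $O$. Otherwise replace $f$ by $\tilde f$ and $a$ by $a(\xi(0,w))$.

We may thus assume that $f=f_1+f_2$ is basic, with leading form $f_1=\sum b_iy_i^q$ and $r=q=p^s$.

The pairing $(\beta,b)\mapsto (C^s(\beta b))^q$ on $k_0$ is bilinear over $\mathbb F_p(z^q)$ and nondegenerate. Choose $\beta_i\in k_0$ with $C^s(\beta_ib_j)=\delta_{ij}$. The column $\ell=(C^s\beta_i)_i\in B^{r\times1}$ acts as the inverse of the bijection $f_1:k_0^r\to k_0$.

For $c\in k_0$ and $j\le e$ we have
$$C^e(c\,y^{p^j})=C^{e-j}\big(C^j(c)\,y\big). \tag{7}$$
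Hence $-\ell\circ f_2$ is given by a matrix $H_0$ over $B$ with no term of degree zero in $C$. Over $k_0$, the equation $f(y)=u$ is equivalent to $y=H_0y+\ell u$.

Suppose that $a$ takes finitely many values on $G_f$. Choose $e$ with $p^e\ge\deg a$, and choose $\beta\in k_0$ such that the map $y\mapsto C^e(\beta a(y))$ is not identically zero on $k_0^r$. By (7), this map is given by a row $a'\in B^{1\times r}$.

The row $(a',0,0)$ takes finitely many values on the solutions over $O$ of the system
$$y=H_0y+\ell(x_1+zx_2),\qquad x_1=Cx_1,\qquad x_2=Cx_2 .$$
By Lemma 11, there are $v_0\in B^{1\times r}$ and $v_1,v_2\in B$ with
$$a'=v_0(1-H_0),\qquad v_0\ell=v_1(1-C),\qquad v_0\ell z=v_2(1-C).$$

Since $C^jc(1-C)=C^jc-C^{j+1}c^p$, the leading coefficient of any nonzero element of $B(1-C)$ is a $p$-th power in $k_0$. If $v_0\ell$ were nonzero, with leading coefficient $c$, then both $c$ and $cz$ would be nonzero $p$-th powers. This is impossible, so $v_0\ell=0$.

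As $\ell$ maps $k_0$ onto $k_0^r$, the row $v_0$ acts as zero on $k_0^r$. Then so does $a'=v_0(1-H_0)$, a contradiction. ∎

**Proof of Theorem B.** Suppose that $R\setminus Y$ is existentially definable in the expanded language. Then it is a finite union of sets
$$\{x_1:\ \exists x_2,\dots,x_n\ \eta(x)\},$$
where each $\eta$ is a conjunction of atomic and negated atomic formulas. Every atomic formula has the form
$$e(x)+b\in\Xi,$$
where $e$ is a $k$-tuple of additive polynomials, $b\in R^k$ and $\Xi\subseteq F^k$. Equations are the case $\Xi=\{0\}$.

For each $\eta$, apply Lemma 3 to all the additive polynomials in its unnegated conjuncts. We obtain a map $\kappa_\eta$ in $r_\eta$ variables; let $f_\eta$ be its first component. For a sufficiently large $N\ge2$, the set defined by each $\eta$ is contained in $f_\eta(R^{r_\eta})+R_N$.

If $f_\eta$ is large, then $f_\eta(A^{r_\eta})$ has finite index in $A$, by Lemma 4(a) applied to the ring $A$. Let $A'\subseteq A$ be the intersection of these subgroups of finite index. By Lemma 4(b) and (T2), there is $u\in A'$ that lies neither in $R_N$ nor in any $f_\eta(R^{r_\eta})+R_N$ with $f_\eta$ small.

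Since $Y\subseteq R_N$, we have $u\notin Y$. So some $\eta$ has a solution $x$ with $x_1=u$. By the choice of $u$, the polynomial $f=f_\eta$ is large, and $u=f(y_0)$ for a tuple $y_0$ over $A$. Write $\kappa=\kappa_\eta$. For $y\in G_f$, put
$$x(y)=x+\kappa(y-y_0).$$
The first coordinate of $x(y)$ is $f(y)$, which lies in $Y$. All unnegated conjuncts of $\eta$ hold at $x(y)$, because their additive polynomials vanish on the image of $\kappa$.

Consider a negated conjunct $e(x)+b\notin\Xi$. If $e\circ\kappa=0$, it also holds at every $x(y)$. Otherwise, let $a$ be a nonzero component of $e\circ\kappa$. The conjunct can fail at $x(y)$ only if $a(y)$ lies in a certain fixed coset of $F$. This coset meets $k_0$ in at most $p$ points, since $F\cap k_0=\mathbb F_p$. So the conjunct fails only on finitely many cosets of $G_f\cap\ker a$. By Lemma 12, this subgroup has infinite index in $G_f$.

By (T2), there is $y\in G_f$ for which $x(y)$ satisfies all of $\eta$. Then $f(y)$ lies both in $Y$ and in $R\setminus Y$, a contradiction. ∎

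## 8. Global function fields, and the hypothesis in Theorem A

**Proof of Corollary D.** A sentence mentions only finitely many scalars and places. Let $S$ be a finite nonempty set containing these places. For $v\in S$, let $H_v$ be the ring of functions with no pole outside $v$. Let $H_0$ be the ring of functions with no pole in $S$.

By Riemann–Roch, choose a nonconstant $z_v\in H_v$, and a function $z_0$ whose set of zeros is exactly $S$. Then $H_v$ is the integral closure of $\mathbb F_p[z_v]$ in $K$, and $H_0$ is that of $\mathbb F_p[z_0]_{(z_0)}$. Each is a free module of finite rank over the smaller ring.

Choosing bases interprets each $H_i$ in a ring covered by Theorem A or C. The interpretation includes addition, Frobenius, names for all elements of $H_i$, and multiplication by each of them. So the finite disjoint union of the $H_i$ has a decidable theory. We interpret in it the relevant reduct of $K$.

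The sum map $\bigoplus_iH_i\to K$ has finite cokernel. Indeed, $K/H_0$ embeds in $\bigoplus_{v\in S}K/\mathcal O_v$, and $H_v+\mathcal O_v$ has finite index in $K$ by Riemann–Roch. Choose a finite subgroup $E\subseteq K$ such that the sum map
$$H=E\oplus\bigoplus_iH_i\longrightarrow K$$
is onto.

The pullback of each relation below is a subgroup of $H$ or of $H^2$. It contains the indicated definable subgroup with finite index.

| Relation on $K$ | Definable subgroup of its pullback |
|---|---|
| $x=0$ | $0$ |
| $x\in\mathcal O_v$, for $v\in S$ | $\bigoplus_{i\ne v}H_i$ |
| $x$ is an $S'$-integer, for $S'\subseteq S$ | $\bigoplus_{v\in S'}H_v$ |
| $y=x^p$ | $\{((x_i),(x_i^p)):x_i\in H_i\}$ |
| $y=cx$, where $c=a_i/b_i$ with $a_i,b_i\in H_i$ | $\{((b_ix_i),(a_ix_i)):x_i\in H_i\}$ |

For the first three rows, note that the $H_i$ allow pairwise disjoint sets of poles. So the remaining components have bounded polar divisors and range over finite sets. For the last two rows, use the first row and the finiteness of $E$ and of $H_i/b_iH_i$.

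Each pullback is thus a finite union of cosets of a definable subgroup, and so is definable. The bases and coset representatives can be computed from Riemann–Roch spaces [He]. The interpretation is therefore effective. ∎

**Proof of Proposition E.** Let $n=\max(5,p)$, and let $L$ be the perfect closure of $\overline{\mathbb F}_p(t_1,\dots,t_n)$. Let $F$ be the maximal pro-$p$ Galois extension of the fixed field of the alternating group $\mathrm{Alt}_n$ in $L$. Put $F'=\overline F$.

We have $\wp(F)=F$. Every nonzero additive polynomial in one variable over $\overline{\mathbb F}_p$ is a composite of scalings, $\tau$ and $\wp$. So $F$ and $F'$ are divisible modules over the principal ideal domain $\mathbb F_p[\tau]$.

Both have torsion submodule $\overline{\mathbb F}_p$. Both have countably infinite rank, since they are countable and the powers $t^j$ ($j>0$, $p\nmid j$) of a transcendental element $t$ are independent. Hence there is a module isomorphism $F\to F'$ fixing $\overline{\mathbb F}_p$. It is an $\mathcal L_p$-isomorphism.

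The operator $C$ is definable in $\mathcal L_p(z)$. Consider the sentence
$$\forall u\ \exists x\quad Cx-x=u .$$

It holds in $F'(z)$. Modulo the image of $C-1$, any $u$ is congruent to $C^ju$. By (6), for large $j$ this has the form $\sum m_\alpha/(z-\alpha)$. Every such sum lies in the image, because $m\mapsto m^{1/p}-m$ is surjective on $F'$.

It fails in $F(z)$. Since $\mathrm{Alt}_n$ is simple and nonabelian, $\operatorname{Gal}(LF/F)=\mathrm{Alt}_n$. The fixed field of an element of order $p$ is a finite extension $F(\alpha)$ on which $\wp$ is not surjective. By (6),
$$\operatorname{res}_\alpha(Cx-x)=(\operatorname{res}_\alpha x)^{1/p}-\operatorname{res}_\alpha x\ \in\ \wp(F(\alpha))$$
for all $x\in F(z)$. But every element of $F(\alpha)$ is the residue at $\alpha$ of some $u\in F(z)$. ∎
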